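\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{xspace}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\e}{\varepsilon}
\newcommand{\OPT}{\mathsf{Opt}}
\newcommand{\algo}{\mathsf{Algo}}
\newcommand{\ones}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator*{\avg}{avg}
\DeclareMathOperator{\conv}{conv}
\newcommand{\CLB}{\textsc{CLB}\xspace}
\newcommand{\GLB}{\textsc{GLB}$_p$\xspace}
\newcommand{\solve}{\textsc{Solve}\xspace}
\newcommand{\sub}{\textsc{Subsample}\xspace}
\newcommand{\subro}{\textsc{SubsampleRO}\xspace}
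\newcommand{\guarded}{\textsc{GuardedSubsample}\xspace}

\title{Online Load Balancing under Every Convex Objective:\\ Random Order and a Single Sample}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In online load balancing with a convex objective, each arriving job offers several load vectors, one of them must be chosen at once, and a convex function of the total is to be minimized. For stochastic inputs, tight regret bounds are known for particular objectives such as the makespan. For a general objective, the available bounds come from online learning and can be far from optimal.

We show that for \textbf{every convex objective} the regret is governed by one quantity. This is the \emph{Jensen gap} $J(n)$, the largest expected increase of the objective caused by $n$ randomly signed differences of load vectors. If the jobs are independent and one sample of each is available, a parameter-free algorithm has regret at most $21\,J(n)$. When options may carry linear costs and the initial load is arbitrary, regret $\Omega(J(n))$ is unavoidable even for i.i.d.\ jobs from a known distribution. In the random-order model the algorithm has regret $O(\sum_k J(n/2^k))$. This is optimal up to constants for every norm and whenever $J$ grows polynomially or polylogarithmically, and it is always optimal up to $O(\sqrt{\log n})$. The constants in the upper and lower bounds do not depend on the objective or on the number of machines. For $\ell_p$ load balancing on $m$ machines, one sample gives regret $O(p\,m^{1/p})$, regardless of the number of jobs and of the optimal load.

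The algorithm uses no dual variables. It solves the offline problem on a random quarter of the sample together with the current job. The main component of the analysis is an exact identity that writes the online load as an average of offline solutions plus conditionally independent random signs.
\end{abstract}

\section{Introduction}

We study the online \textsc{Convex Load-balance} (\CLB) problem. It is specified by a bounded set $D\subseteq\R^m$ of possible load vectors on $m$ machines and a convex function $\varphi:\R^m\to\R$. The algorithm is told an initial load $x^0\in\R^m$ and the number $n$ of jobs. Job $t$ is a finite non-empty set $K^t\subseteq D\times\R$ of \emph{options}. Option $(v,c)$ adds the vector $v$ to the machine loads and has a cost $c$. When job $t$ arrives, the algorithm must irrevocably pick one of its options $(v^t,c^t)$. The goal is to minimize $F(\sum_t (v^t,c^t))$, where
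\[
F(v,c) := n\,\varphi\Big(\frac{x^0+v}{n}\Big)+c .
\]
We write $\algo$ for the value obtained and $\OPT$ for the best value in hindsight. The \emph{regret} is $\E[\algo-\OPT]$.

This is the online convex programming problem of Agrawal and Devanur~\cite{AD15}, with any constraints expressed as penalties in $\varphi$. Taking $D=[0,1]^m$ and $\varphi=\|\cdot\|_p$, with no costs and no initial load, gives generalized $\ell_p$ load balancing (\GLB). The case $p=\infty$ contains makespan minimization on unrelated machines and routing to minimize congestion.

On worst-case inputs the regret is linear in general. For \GLB the best competitive ratio is of order $p$~\cite{AAG95}. Much more is possible in the following two models.
\begin{itemize}
\item In the \textbf{random-order} model, an arbitrary set of jobs arrives in uniformly random order.
\item In the \textbf{single-sample} model, job $t$ is drawn independently from its own unknown distribution. One independent sample $\hat K^t$ from each of these distributions is given in advance.
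\end{itemize}
Both models contain the case of i.i.d.\ jobs from a known distribution.

In random order, tight bounds are known for packing linear programs and for the makespan~\cite{KRTV18,GM16,AD15}. Molinaro~\cite{Mol17} obtained load $(1+\e)\OPT+O(p\,m^{1/p}/\e)$ for \GLB, together with the optimal worst-case ratio. The general tool in this area is a reduction to \textbf{Online Linear Optimization} (OLO). For instance, let $\varphi$ be the distance to a convex set in some norm, let $D=[0,1]^m$, and suppose $\OPT=0$. Then \cite{AD15} bounds the regret by the online learning regret over the dual ball plus $O(\|\ones\|\sqrt{n\log m})$. The same paper obtains logarithmic regret for smooth objectives with i.i.d.\ jobs. In the single-sample model, Ghuge, Singla and Wang~\cite{GSW25} gave a $(1-\e)$-competitive algorithm for packing with large capacities. Faw, Singla and Wang~\cite{FSW26} recently obtained $(1\pm\e)$-competitive allocation algorithms with nearly optimal capacity requirements.

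Each of these results is tailored to a class of objectives, and the known lower bounds concern particular members of the class. The OLO approach also needs a suitable regularizer or smoothing for each new geometry~\cite{Mol17,KMS23}. This leaves the basic question open: \emph{given an objective, what is the optimal regret, and which algorithm attains it?}

Our main contribution is to answer this question, up to absolute constants, for \textbf{every} convex objective in the single-sample model. In random order we answer it for all norms and all objectives of regular growth, and up to a factor $O(\sqrt{\log n})$ for the rest. The same algorithm is used throughout (see Table~\ref{tab:results}).

\subsection{Our results}

\begin{table}[t]
\centering\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|l|l|}
\hline
Objective & Single sample & Random order\\
\hline
Any convex $\varphi$ & $\Theta(J(n))$ & $O(\sum_k J(\lceil n/2^k\rceil))$\\
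Any norm & $\Theta(\sup_w\E\|\sum_{j\le n}\sigma_jw^j\|)$ & $\Theta(\sup_w\E\|\sum_{j\le n}\sigma_jw^j\|)$\\
$|x|^{1+\alpha}$, $0\le\alpha<1$ & $\Theta(n^{(1-\alpha)/2})$ & $\Theta(n^{(1-\alpha)/2})$\\
Smooth, with $J(1)>0$ & $\Theta(1)$ & $\Theta(\log n)$\\
\hline
\end{tabular}
\caption{Optimal regret for \CLB. In the first two rows the constants are absolute. In the last two they depend on $\varphi$ and $D$. The lower bounds are under the assumptions of Theorem~\ref{thm:lower}.}
\label{tab:results}
\end{table}

\paragraph{The regret of a convex objective.}
Let $\sigma_1,\sigma_2,\ldots$ be independent uniform signs. The \textbf{Jensen gap} of $(\varphi,D)$ at horizon $N$ is
\[
J(N) := \sup_{x\in\R^m}\ \sup_{w^1,\ldots,w^N\in D-D}\ N\cdot\E\bigg[\varphi\Big(x+\frac1N\sum_{j=1}^N\sigma_jw^j\Big)-\varphi(x)\bigg].
\]
The vectors $w^j$ are fixed before any sign is drawn, so nothing in this definition is online. The gap is finite, for example, if $\varphi$ is Lipschitz or smooth.

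\begin{theorem}\label{thm:upper}
For every convex $\varphi$, bounded $D$ and $n\ge1$:
\begin{enumerate}
\item[(a)] In the single-sample model, algorithm \sub has regret at most $21\,J(n)$.
\item[(b)] In the random-order model, algorithm \subro has regret at most $88\sum_{k=0}^{\lceil\log_2n\rceil}J(\lceil n/2^k\rceil)$.
\end{enumerate}
\end{theorem}

The algorithms solve one offline convex program per job, and they need to know neither $D$ nor $J$. No assumption is made on the costs, on the number of options, or on the uniqueness or stability of optimal solutions. The next theorem shows that the Jensen gap is the right quantity for each objective separately.

\begin{theorem}\label{thm:lower}
There are absolute constants $c,n_0>0$ with the following property. Let $\varphi$ be convex, let $D$ be convex and centrally symmetric (such as $[0,1]^m$ or a ball), and let $n\ge n_0$ satisfy $0<J(n)<\infty$.
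\begin{enumerate}
\item[(a)] There is an instance with i.i.d.\ jobs from a known distribution on which every algorithm has regret at least $c\,J(n)$.
\item[(b)] For every $1\le N\le n$, every algorithm has regret at least $c\big(J(n)+\frac{J(N)^2}{J(n)}\ln\frac nN\big)$ on some random-order instance.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:tight}
Under the assumptions of Theorem~\ref{thm:lower}, the optimal single-sample regret is $\Theta(J(n))$. In random order, the regret of \subro is optimal
\begin{enumerate}
\item[(i)] up to an absolute constant if $\varphi$ is a norm;
\item[(ii)] up to a factor independent of $n$ if $J(N)=\Theta(N^\alpha\log^\beta 2N)$ for some $\alpha,\beta\ge0$;
\item[(iii)] up to a factor $O(\sqrt{\log n})$ in all cases.
\end{enumerate}
\end{corollary}

So, whatever the objective, having one sample from each of $n$ arbitrary distributions is as good in the minimax sense as knowing that the jobs are i.i.d.\ from a given distribution. Random order is strictly harder for smooth objectives, but never by more than a factor $O(\log n)$.

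Two limitations should be noted. We do not close the gap in (iii). Also, the hard instances use the costs and the initial load, so a subproblem without them may have smaller regret. Some such freedom is needed for a general lower bound: with one machine, an increasing $\varphi$ and no costs, the regret is zero.

For norms, $J(n)$ is the classical Rademacher complexity of $D-D$. The regret of OLO is instead governed by the \emph{sequential} Rademacher complexity, in which each vector may depend on the earlier signs~\cite{RST15}. The difference can be that between $\sqrt n$ and $n$.

\begin{example}
Place the machines on a line, let every option put unit load on an interval of machines, and let $\varphi=\|\cdot\|_\infty$. Thresholds on $m$ points have Littlestone dimension $\Theta(\log m)$. Hence OLO against these vectors has regret $\Omega(\min\{n,\sqrt{n\log m}\})$~\cite{BPS09}, which is linear when $m\ge2^n$. On the other hand, each $w^j$ is a signed sum of four indicators of suffixes. The coordinates of a randomly signed sum of $n$ suffixes are partial sums of one random walk, so Doob's inequality gives $J(n)\le 4\cdot2\sqrt n$. Thus our algorithms have regret $O(\sqrt n)$ for all $m$.
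\end{example}

\paragraph{Constant regret and a simultaneous guarantee for $\ell_p$-norms.}
In \GLB the loads are non-negative and start from zero, so a machine can have a large variance only if it has a large load. The same algorithm takes advantage of this. It can also be protected against samples that are completely wrong.

\begin{theorem}\label{thm:lp}
Consider \GLB with $p\in[1,\infty)$.
\begin{enumerate}
\item[(a)] In the single-sample model, \sub has expected load at most $\E\,\OPT+46\,p\,m^{1/p}$.
\item[(b)] For every $\e\in(0,1]$, algorithm \guarded has expected load at most $(1+\e)(\E\,\OPT+46\,p\,m^{1/p})$ in the single-sample model, and is $O(p/\e)$-competitive for arbitrary jobs and samples.
\end{enumerate}
\end{theorem}

The bound in (a) has the additive term of the random-order guarantee of~\cite{Mol17}, with neither the factor $1+\e$ nor the factor $1/\e$. The lower-bound instance in that paper has independent jobs with known distributions. Its analysis shows that regret $\Omega(p\,m^{1/p})$ is necessary here too, for even $p$ and $m=2^p$.

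\paragraph{Techniques.}
It is natural to insert the current job into the sample, solve offline, and follow the solution. The difficulty is that each job then follows a different solution, and these solutions need not fit together. We show that they do fit together if each job uses only a random constant fraction of the sample. The online load is then an \emph{average} of terms of the form ``offline solution on some of the samples, plus random signs coming from the other jobs''. Jensen's inequality removes the average, and what remains is the Jensen gap.

Several ingredients have a history. Following an offline solution that includes the current job is the method of Kesselheim, Radke, T\"onnis and V\"ocking~\cite{KRTV18}. The symmetry between samples and real inputs is standard in single-sample prophet inequalities~\cite{AKW14,RWW20}, and Cristi and Zhang~\cite{CZ26} combine it with offline re-solving for XOS auctions. Averaging over subsamples is Breiman's bagging~\cite{Bre96}, which is known to stabilize arbitrary algorithms~\cite{SBW24}. Applying Jensen's inequality across subsamples to reach independent sums goes back to Hoeffding's treatment of $U$-statistics~\cite{Hoe63}. A related conditioning underlies the dimension-free Pisier inequality of Ivanisvili, van Handel and Volberg~\cite{IVV20}.

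Our first lower bound asks flexible jobs to cancel a random load, as in~\cite{Mol17}. The new issue is to stop the last jobs from repairing earlier mistakes when nothing is known about $\varphi$. For this we build the costs out of $\varphi$ itself, and prove that convex functions with a uniformly bounded Jensen gap have light tails. The second lower bound adapts the usual Bayesian argument for logarithmic regret with quadratic losses.

\subsection{Roadmap and notation}

Section~\ref{sec:gap} develops the Jensen gap. Section~\ref{sec:corr} defines \sub and proves the identity that controls its correlations. Section~\ref{sec:analysis} proves Theorem~\ref{thm:upper} and Corollary~\ref{cor:tight}. Sections~\ref{sec:lp} and~\ref{sec:guard} prove the two parts of Theorem~\ref{thm:lp}. The lower bounds are in Appendices~\ref{app:iid} and~\ref{app:ro}.

We let $W:=\conv(D-D)$ and $\varphi_N(x):=N\varphi(x/N)$. The symbol $\avg$ denotes a uniform average over a finite set, and $x^+$ is the coordinatewise positive part of $x$. We use \emph{Hoeffding's comparison}~\cite{Hoe63,GN10}: the expectation of a continuous convex function of a sum of vectors sampled without replacement is at most the same expectation for sampling with replacement.

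\section{The Jensen gap}\label{sec:gap}

For a convex $f:\R^m\to\R$ and a convex set $B=-B$, define
\[
\Gamma_N(f,B):=\sup_{x\in\R^m}\ \sup_{w^1,\ldots,w^N\in B}\ \E f\Big(x+\sum_{j\le N}\sigma_jw^j\Big)-f(x).
\]
The expectation is convex in each $w^j$, so passing from $D-D$ to its convex hull does not change the supremum. Therefore
\begin{equation}\label{eq:scale}
J(N)=\Gamma_N(\varphi_N,W)=\tfrac Nn\,\Gamma_N\big(\varphi_n,\tfrac nNW\big).
\end{equation}
Since the supremum is over all base points $x$, we can add signs in groups of $N$, padding the last group with zero vectors. This gives
\begin{equation}\label{eq:subadd}
\Gamma_M(f,B)\le\lceil M/N\rceil\,\Gamma_N(f,B).
\end{equation}
The next lemma says that the gap grows at most quadratically with the step sizes.

\begin{lemma}\label{lem:weights}
For all $x\in\R^m$, $a\in\R^N$ and $w^1,\ldots,w^N\in B$,
\[
\E f\Big(x+\sum_{j\le N}a_j\sigma_jw^j\Big)-f(x)\le\Big(2+\frac{2\|a\|_2^2}{N}\Big)\,\Gamma_N(f,B).
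\]
\end{lemma}

\begin{proof}
Let $\xi_j$ be a sum of $k_j=\lceil2a_j^2\rceil$ fresh independent signs. Khintchine's inequality with the optimal constant~\cite{Sza76} gives $\E|\xi_j|\ge\sqrt{k_j/2}\ge|a_j|$. The expectation in the lemma is even and convex in each $a_j$, so it does not decrease when $a_j$ is replaced by $\E|\xi_j|$. The variable $\sigma_j|\xi_j|$ has the distribution of $\xi_j$, so by Jensen's inequality the result is at most $\E f(x+\sum_j\xi_jw^j)$. This sum involves $M=\sum_jk_j\le N+2\|a\|_2^2$ signs, and \eqref{eq:subadd} finishes the proof.
\end{proof}

\begin{lemma}\label{lem:noise}
Let $k\le N$. Let $Y^1,\ldots,Y^k\in\conv D$ be independent, or sampled without replacement from a finite multiset. Then for all $x$ and $b>0$,
\[
\E\,\varphi_N\Big(x+b\sum_{j\le k}(Y^j-\E Y^j)\Big)-\varphi_N(x)\le\Big(2+\frac{2b^2k}{N}\Big)J(N).
\]
For $b=1$ the left-hand side is at most $J(N)$.
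\end{lemma}

\begin{proof}
By Hoeffding's comparison we may assume independence. By Jensen's inequality, replacing $\E Y^j$ by an independent copy $\tilde Y^j$ does not decrease the expectation. The differences $Y^j-\tilde Y^j\in W$ are independent and symmetric, so we may multiply them by the signs $\sigma_j$. Condition on the differences and apply Lemma~\ref{lem:weights}, or the definition of $J(N)$ when $b=1$.
\end{proof}

\begin{lemma}\label{lem:growth}
For $N\le n$ we have $J(N)\le4J(n)$. If $\varphi$ is a norm, then $J(N)=\sup_w\E\|\sum_{j\le N}\sigma_jw^j\|$. In this case $J$ is non-decreasing and $J(3N)\ge\frac32J(N)$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:weights} to $\varphi_n$ with $n$ coefficients, of which $N$ equal $n/N$ and the others are zero. By \eqref{eq:scale}, $J(N)\le\frac Nn(2+\frac{2n}N)J(n)\le4J(n)$. For a norm, the triangle inequality shows that $x=0$ is the best base point. Monotonicity follows by adding zero vectors. For the last claim, repeat each vector three times and use Jensen's inequality with $\E|\sigma_1+\sigma_2+\sigma_3|=\frac32$.
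\end{proof}

We can now compute the gaps behind the last two rows of Table~\ref{tab:results}. Suppose $\varphi$ is \emph{smooth}, that is, $\varphi(x+w)+\varphi(x-w)-2\varphi(x)\le L\|w\|^2$ for some norm. Adding the signs one at a time gives $J(N)\le\frac L2\operatorname{diam}(D)^2$, and Lemma~\ref{lem:growth} gives $J(N)\ge J(1)/4$. For $\varphi(x)=|x|^{1+\alpha}$ and $D=[0,1]$, the second difference is $O(|w|^{1+\alpha})$ at every $x$ and equals $2|w|^{1+\alpha}$ at $x=0$. Hence $J(N)=\Theta(N^{(1-\alpha)/2})$.

\section{Handling correlations by subsampling}\label{sec:corr}

Let $s=\lceil n/4\rceil$. The offline subroutine \solve receives a family of jobs indexed by a set $R\subseteq[n]$ of size $s$. For each $j\in R$ it returns a point $z^j$ in the convex hull of job $j$, chosen so that $F(\frac ns\sum_{j\in R}z^j)$ is minimum. Ties are broken by any fixed rule. The output depends only on the indexed family; in particular, \solve is not told which jobs are samples.

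\begin{algorithm}[H]
\caption{\sub}
\begin{algorithmic}[0]
\For{each arriving job $K^t$}
\State Draw a fresh uniformly random set $T\subseteq[n]\setminus\{t\}$ of size $s-1$
\State Run \solve on the samples $(\hat K^j)_{j\in T}$ together with $K^t$ at index $t$
\State Pick a random option of $K^t$ whose expectation is the point $z^t$ returned
\EndFor
\end{algorithmic}
\end{algorithm}

The decision for a job does not depend on the other real jobs, so the order of arrival is irrelevant. It is essential that part of the sample is left out.

\begin{example}
Suppose we used $s=n$. Let $n$ be even, $m=1$, $x^0=0$ and $\varphi(x)=|x|$. Job $t$ has the two options $(\pm1,c_t)$, where $c_t$ is a uniform bit. Let $\chi=(-1)^{c_1+\cdots+c_{n/2}}$. An optimal solver may give load $\chi$ to each job of the first half and $-\chi$ to each job of the second half. Online, a job of the first half flips $\chi$ whenever it differs from its sample, so these jobs get independent uniform signs. The jobs of the second half all get the same sign. The regret is at least $n/2$.
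\end{example}

For the analysis we only assume that the input is \emph{swap-invariant}: exchanging $K^t$ and $\hat K^t$, for any $t$, preserves the joint distribution of jobs and samples. Such an input can be generated by drawing $n$ pairs of jobs and then tossing a fair coin for each pair to decide which member is the sample. \textbf{We condition on the pairs throughout}, so that only the coins and the algorithm's choices are random. Note that the samples and the real jobs still have the same expected optimum.

Let $a^t\in\R^{m+1}$ be the expected option picked for job $t$ given the coins, and let $A=\sum_ta^t$. For a set $T$ of size $s-1$ and $k\notin T$, define:
\begin{itemize}
\item $r^k(T)$, the point that \solve returns for index $k$ on the samples in $T$ and the real job $K^k$;
\item $q^k(T)$, the same point when the sample $\hat K^k$ is used in place of $K^k$.
\end{itemize}
For $|R|=s$, the vector $z(R):=\frac ns\sum_{k\in R}q^k(R\setminus\{k\})$ is the rescaled optimal solution for the samples in $R$.

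Assume $n\ge2$, and call $H\subseteq[n]$ a \emph{half} if $|H|=\lfloor n/2\rfloor$. Then $s\le|H|$ and $b:=n/(n-|H|)\le2$. For a half $H$ and $k\notin H$, let
\[
Z(H)=\avg_{R\subseteq H,\,|R|=s}z(R),\qquad \bar r^k(H)=\avg_{T\subseteq H,\,|T|=s-1}r^k(T),\qquad \bar q^k(H)=\avg_{T\subseteq H,\,|T|=s-1}q^k(T).
\]

\begin{lemma}\label{lem:identity}
For every outcome of the coins,
\begin{equation}\label{eq:identity}
A=\avg_H\bigg[Z(H)+b\sum_{k\notin H}\big(\bar r^k(H)-\bar q^k(H)\big)\bigg].
\end{equation}
Moreover, fix a half $H$ and condition on the coins of $H$. Then $Z(H)$ and the sums $\bar r^k(H)+\bar q^k(H)$ are fixed. The differences $\bar r^k(H)-\bar q^k(H)$, for $k\notin H$, equal $\sigma_kd^k$ for independent uniform signs $\sigma_k$ and fixed vectors $d^k\in W\times\R$.
\end{lemma}

\begin{proof}
Consider the pairs $(T,k)$ with $|T|=s-1$ and $k\notin T$. By symmetry, each of the following experiments produces a uniformly random such pair.
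\begin{enumerate}
\item Choose $k$, and then $T\not\ni k$.
\item Choose a half $H$, then $R\subseteq H$ of size $s$, then $k\in R$, and set $T=R\setminus\{k\}$.
\item Choose a half $H$, and then $T\subseteq H$ and $k\notin H$.
\end{enumerate}
The first experiment gives $A=n\avg_{(T,k)}r^k(T)$. The second gives $\avg_HZ(H)=n\avg_{(T,k)}q^k(T)$. The third shows that the remaining term of \eqref{eq:identity} averages to $n\avg_{(T,k)}(r^k(T)-q^k(T))$. This proves \eqref{eq:identity}.

The vector $Z(H)$ depends only on the coins of $H$. For $T\subseteq H$ and $k\notin H$, the points $r^k(T)$ and $q^k(T)$ depend only on those coins and on coin $k$, and flipping coin $k$ exchanges them. Hence it also exchanges $\bar r^k(H)$ and $\bar q^k(H)$. Both of these lie in $\conv D\times\R$, and the second claim follows.
\end{proof}

\section{Algorithm \sub for the \CLB problem}\label{sec:analysis}

We now prove Theorem~\ref{thm:upper}. The function $F$ is linear in the cost, so centered noise in the cost does not change its expectation. Thus the lemmas of Section~\ref{sec:gap} apply to $F$ exactly as they do to $\varphi_n$.

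\paragraph{Analysis in the single-sample model.}
We prove part (a) for every swap-invariant input, by bounding three sources of error.

The first is the algorithm's own randomness. Given the coins, the options picked are independent and their expectations add up to $A$. Lemma~\ref{lem:noise} gives
\begin{equation}\label{eq:round}
\E\,\algo\le\E F(A)+J(n).
\end{equation}
If $n=1$ then $F(A)\le\OPT$ and we are done, without having used the sample. So assume $n\ge2$.

The second is the difference between samples and real jobs. Apply Jensen's inequality to the average in \eqref{eq:identity}. For each half $H$, condition on its coins and use Lemma~\ref{lem:weights} with base point $Z(H)$ and coefficients at most $2$. This gives
\begin{equation}\label{eq:transfer}
\E F(A)\le\avg_H\E F(Z(H))+10\,J(n)\le\avg_{|R|=s}\E F(z(R))+10\,J(n),
\end{equation}
where the last step uses convexity again.

The third is the subsampling. Fix the coins, and let $\hat o^1,\ldots,\hat o^n$ be optimal options for the instance formed by all $n$ samples. By the optimality of \solve, $F(z(R))\le F(\frac ns\sum_{j\in R}\hat o^j)$. For a uniformly random $R$, the last argument has mean $\sum_j\hat o^j$. Lemma~\ref{lem:noise} with $s$ terms and scale $n/s\le4$ gives
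\begin{equation}\label{eq:sample}
\avg_{|R|=s}F(z(R))\le F\Big(\sum_j\hat o^j\Big)+\Big(2+\frac{2n}s\Big)J(n)\le F\Big(\sum_j\hat o^j\Big)+10\,J(n).
\end{equation}
Since $\E F(\sum_j\hat o^j)=\E\,\OPT$, inequalities \eqref{eq:round}--\eqref{eq:sample} prove part (a).

\paragraph{Analysis in the random-order model.}
Here earlier jobs serve as samples for later ones. Let $n_k=\lceil n/2^k\rceil$ and $\ell=\lceil\log_2n\rceil$, so that $n_\ell=1$. Let $N_k=n_k-n_{k+1}$, and note that $N_k\le n_{k+1}$. The \emph{problem of horizon $N$} is \CLB with $N$ jobs and initial load $\frac Nnx^0$. Its objective is $F_N(z)=\frac NnF(\frac nNz)$.

\begin{algorithm}[H]
\caption{\subro}
\begin{algorithmic}[0]
\State Process job $1$ with \sub for the problem of horizon $1$
\For{$k=\ell-1,\ldots,0$}
\State Process jobs $n_{k+1}+1,\ldots,n_k$ with \sub for the problem of horizon $N_k$,
\State \quad using jobs $1,\ldots,N_k$ as their samples
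\EndFor
\end{algorithmic}
\end{algorithm}

Consider one of these blocks, of size $N$, and let $L$ be the sum of the options picked in it. A uniformly random order is invariant under exchanging two positions, so the block and its samples form a swap-invariant input. Let $o^t$ be the option that a fixed optimal solution of the whole instance uses for the job in position $t$. These options are feasible for the block, and they form a sample without replacement. By part (a) and then Lemma~\ref{lem:noise},
\[
\E F_N(L)\le\E F_N\Big(\sum_{t\in\text{block}}o^t\Big)+21\,J(N)\le F_N\Big(\frac Nn\sum_{t\le n}o^t\Big)+22\,J(N)=\frac Nn\OPT+22\,J(N).
\]
The weights $N/n$ of the blocks add up to $1$, so convexity gives $\algo\le\sum_{\text{blocks}}F_N(L)$. The regret is therefore at most $22\,(J(1)+\sum_{k<\ell}J(N_k))$. By Lemma~\ref{lem:growth}, $J(N_k)\le4J(n_k)$. This completes the proof of Theorem~\ref{thm:upper}.

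\begin{proof}[Proof of Corollary~\ref{cor:tight}]
Samples from a known distribution can be simulated, so Theorem~\ref{thm:lower}(a) applies to the single-sample model and gives the first claim.

Now consider random order. For norms, Lemma~\ref{lem:growth} shows that $\sum_kJ(n_k)=O(J(n))$. The same holds in (ii) when $\alpha>0$. When $\alpha=0$ the sum is $O(J(n)\log n)$, which matches Theorem~\ref{thm:lower}(b) with $N=\lceil\sqrt n\rceil$. For (iii), let $\mathcal R$ be the optimal regret. Use Theorem~\ref{thm:lower}(b) with $N=n_k\le2n/2^k$, together with the AM--GM inequality. For $k\ge2$ this gives $J(n_k)=O(\mathcal R/\sqrt k)$, and for $k\le1$ we have $J(n_k)\le4J(n)=O(\mathcal R)$. Summing over $k\le\ell$ gives $O(\mathcal R\sqrt{\log n})$.
\end{proof}

\section{Constant regret for the \GLB problem}\label{sec:lp}

We prove Theorem~\ref{thm:lp}(a). There are no costs, so we regard options as vectors in $[0,1]^m$. We follow the three steps \eqref{eq:round}--\eqref{eq:sample}, replacing the Jensen gap by the following estimate.

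\begin{lemma}\label{lem:lp}
Let $x\in\R^m_+$ and $\beta>0$. Suppose the random vector $X$ satisfies $\E e^{\lambda X_i}\le e^{\beta x_i\lambda^2}$ for all $i$ and all $\lambda\in[0,1/\beta]$. Then $\E\|(x+X)^+\|_p\le\|x\|_p+\beta p\,m^{1/p}$.
\end{lemma}

\begin{proof}
Fix $i$, and let $\mu=x_i+\beta p$ and $\lambda=p/\mu\le1/\beta$. For every real $z$ we have $(z^+)^p\le\mu^pe^{\lambda(z-\mu)}$. Since $x_i\lambda\le p$, this gives
\[
\E\big((x_i+X_i)^+\big)^p\le\mu^p\exp(-\lambda\beta p+\beta x_i\lambda^2)\le\mu^p .
\]
Add over $i$ and use the concavity of the $p$-th root. We get $\E\|(x+X)^+\|_p\le\|x+\beta p\ones\|_p$, and the triangle inequality finishes the proof.
\end{proof}

\paragraph{Rounding and subsampling.}
For $Y\in[0,1]$ and $\lambda\in[0,1]$ we have the standard bound $\E e^{\lambda(Y-\E Y)}\le e^{\lambda^2\E Y}$. So, given the coins, the algorithm's load satisfies Lemma~\ref{lem:lp} with $x=A$ and $\beta=1$. This already settles the case $n=1$. By Hoeffding's comparison, $\frac ns\sum_{j\in R}\hat o^j$ satisfies the lemma with $x=\sum_j\hat o^j$ and $\beta=4$. Thus, for a uniformly random half $H$,
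\begin{equation}\label{eq:lpEasy}
\E\,\algo\le\E\|A\|_p+p\,m^{1/p},\qquad \E\|Z(H)\|_p\le\E\,\OPT+4p\,m^{1/p}.
\end{equation}

\paragraph{From samples to real jobs.}
The variance of the signs in \eqref{eq:identity} is controlled by the vector $V(H):=\sum_{k\notin H}(\bar r^k(H)+\bar q^k(H))$. We compare it with $Z(H)$.

\begin{lemma}\label{lem:variance}
For a uniformly random half $H$ and every machine $i$, we have $\E\exp\big(\frac1{20}V_i(H)-Z_i(H)\big)\le1$.
\end{lemma}

\begin{proof}
Fix a set $T$ of size $s-1$ and its coins. For $k\notin T$, the numbers $\tau_k=r^k_i(T)+q^k_i(T)\in[0,2]$ are then fixed. Let $\tau(T)$ be their sum. Since $e^{-q}\le1-q/2$ on $[0,1]$, averaging over coin $k$ gives $\E e^{-q_i^k(T)}\le1-\tau_k/4$.

Let $H\supseteq T$ be a uniformly random half. Then $H\setminus T$ is a uniformly random subset of $[n]\setminus T$. Its size is $h=\lfloor n/2\rfloor-s+1\ge\max\{1,\frac{n-1}4\}\ge\frac n5$. Hoeffding's comparison, applied to the numbers $\ln(1-\tau_k/4)$, gives
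\[
\E\exp\Big(-\sum_{k\in H\setminus T}q_i^k(T)\Big)\le\E\prod_{k\in H\setminus T}\Big(1-\frac{\tau_k}4\Big)\le\Big(1-\frac{\tau(T)}{4n}\Big)^h\le e^{-\tau(T)/20}.
\]
Hence $\E\exp\big(\frac{\tau(T)}{20}-\sum_{k\in H\setminus T}q_i^k(T)\big)\le1$ when the pair $T\subseteq H$ and all coins are uniformly random.

All loads are non-negative, so $V_i(H)\le\avg_{T\subseteq H}\tau(T)$ and
\[
Z_i(H)=\frac nh\avg_{T\subseteq H}\sum_{k\in H\setminus T}q_i^k(T)\ge\avg_{T\subseteq H}\sum_{k\in H\setminus T}q_i^k(T).
\]
Jensen's inequality for the average over $T\subseteq H$ now proves the lemma.
\end{proof}

Let $\zeta=(\frac1{20}V(H)-Z(H))^+$. By Lemma~\ref{lem:variance}, $\Pr(\zeta_i>r)\le e^{-r}$ for $r\ge0$. So $\E\zeta_i^p\le p^p$ and $\E\|\zeta\|_p\le p\,m^{1/p}$.

Condition on $H$ and its coins, which fixes $Z(H)$, $V(H)$ and $\zeta$. Let $X=b\sum_{k\notin H}\sigma_kd^k$ be the noise in Lemma~\ref{lem:identity}. We have $(d^k_i)^2\le\bar r^k_i(H)+\bar q^k_i(H)$ and $b\le2$, so
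\[
\E e^{\lambda X_i}\le e^{2\lambda^2V_i(H)}\le e^{40\lambda^2(Z_i(H)+\zeta_i)}.
\]
Thus Lemma~\ref{lem:lp} applies with $x=Z(H)+\zeta$ and $\beta=40$. The function $z\mapsto\|z^+\|_p$ is convex and monotone, and $A\ge0$. So \eqref{eq:identity} gives
\[
\E\|A\|_p\le\E\|(Z(H)+\zeta+X)^+\|_p\le\E\|Z(H)\|_p+41\,p\,m^{1/p}.
\]
Together with \eqref{eq:lpEasy}, this proves Theorem~\ref{thm:lp}(a).

\section{Algorithm \guarded}\label{sec:guard}

To add a worst-case guarantee, we combine \sub with the greedy algorithm, which is deterministic and $\alpha$-competitive for $\alpha=O(p)$~\cite{AAG95,Mol17}. The combination follows an idea of Mahdian, Nazerzadeh and Saberi~\cite{MNS12}.

\begin{algorithm}[H]
\caption{\guarded$(\e)$}
\begin{algorithmic}[0]
\State Simulate \sub on all jobs, and let $L^t$ be its load vector after $t$ jobs
\For{each time $t$}
\If{greedy, run on its earlier jobs and job $t$, has load at most $\e\|L^t\|_p$}
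\State Give job $t$ to greedy
\Else
\State Use the option picked by \sub
\EndIf
\EndFor
\end{algorithmic}
\end{algorithm}

The jobs given to greedy have load at most $\e\|L^n\|_p$, and the other jobs have load at most $\|L^n\|_p$. So the single-sample guarantee in Theorem~\ref{thm:lp}(b) follows from part (a).

For the worst case, note that greedy has load at most $\alpha\,\OPT$ on every subsequence of the jobs. Let $\tau$ be the last job not given to greedy, if there is one. The failed test at time $\tau$ shows that $\e\|L^\tau\|_p<\alpha\,\OPT$. The total load is at most $\alpha\,\OPT+\|L^\tau\|_p\le(\alpha+\alpha/\e)\OPT$. This completes the proof of Theorem~\ref{thm:lp}.

\appendix
\bigskip
\noindent\textbf{\LARGE Appendix}

\section{Proof of Theorem~\ref{thm:lower}(a)}\label{app:iid}

In both appendices we move the center of $D$ to the origin, which only shifts the initial load. Thus $D=-D$ and $W=2D$. Once the initial load $x^0$ is chosen, we write
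\[
h(u):=\varphi_n(x^0+u)-\varphi_n(x^0).
\]
We subtract the constant $\varphi_n(x^0)$ from the objective, so that it becomes $h(\sum_tv^t)+\sum_tc^t$.

We first prove the tail bound that controls the offline cost.

\begin{lemma}\label{lem:tail}
Let $g$ be a standard Gaussian vector in $\R^N$, and let $\delta>0$. Let $Q:\R^N\to\R_+$ be convex, with $Q(0)=0$ and $\E Q(z+g)\le Q(z)+\delta$ for all $z$. Then $\E Q(g)^3\le C_0\delta^3$ for an absolute constant $C_0$.
\end{lemma}

\begin{proof}
Let $P_tQ(z)=\E Q(z+\sqrt t\,g)$. This is non-decreasing in $t$ by convexity, and $P_{t+1}Q\le P_tQ+\delta$ by assumption. In particular it is finite for all $t$. So for $t>0$ it is smooth and satisfies the heat equation $\partial_tP_tQ=\frac12\Delta P_tQ$. The function $\Psi=\delta+\int_1^2P_tQ\,dt$ is smooth and convex, and it satisfies
\[
\Psi\ge Q+\delta,\qquad \E\Psi(g)\le4\delta,\qquad \Delta\Psi=2(P_2Q-P_1Q)\le2\delta .
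\]
The Hessian of $\Psi$ is positive semidefinite with trace at most $2\delta$, so its eigenvalues are at most $2\delta$. Therefore
\[
0\le\Psi\Big(z-\frac{\nabla\Psi(z)}{2\delta}\Big)\le\Psi(z)-\frac{\|\nabla\Psi(z)\|_2^2}{4\delta},
\]
which says that $\sqrt\Psi$ is $\sqrt\delta$-Lipschitz. Since $\E\sqrt{\Psi(g)}\le2\sqrt\delta$, Gaussian concentration gives $\Pr\big(\Psi(g)>(2+r)^2\delta\big)\le e^{-r^2/2}$ for all $r\ge0$. Integrating this tail proves the lemma.
\end{proof}

\paragraph{Choosing the directions.}
Let $M=5120\,C_0$. Let $k\ge10$ be a large absolute integer constant, fixed below, and let $n_0=k$. Put $N=\lceil n/k\rceil\le2n/k$ and $\gamma=\Gamma_N(\varphi_n,D/2)$. By \eqref{eq:subadd}, and by Lemma~\ref{lem:weights} with all coefficients equal to $4$,
\[
\gamma\le J(n)\le k\,\Gamma_N(\varphi_n,2D)\le34k\,\gamma .
\]
So it suffices to force regret $\gamma/2$.

Choose $x^0$ and $w^1,\ldots,w^N\in D/2$ such that $S=\sum_j\sigma_jw^j$ satisfies $\E h(S)\ge0.9\gamma$. Let $y=y(\sigma)$ be a subgradient of $h$ at $S$. Define $\bar y=\E y$ and $\beta=\ip yS-h(S)$. Then
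\begin{equation}\label{eq:tangent}
h(u)\ge\ip yu-\beta\qquad\text{for all }u,
\end{equation}
and taking $u=0$ shows that $\beta\ge0$. Convexity gives $\ip yS\le h(2S)-h(S)$, and Lemma~\ref{lem:weights} gives $\E h(2S)\le10\gamma$. Hence
\[
0\le\E\beta\le\E\ip yS\le10\gamma .
\]
Let $Q(u)=h(u)+h(-u)$. This function is convex, even and non-negative, and $Q(0)=0$. Adding \eqref{eq:tangent} at $-u$ to the expectation of \eqref{eq:tangent} at $u$, we get
\begin{equation}\label{eq:repair}
\ip{y-\bar y}u\ge-Q(u)-\beta-\E\beta\qquad\text{for all }u\text{ and all }\sigma.
\end{equation}

\paragraph{The instance.}
For each job $t$, independently draw a uniform index $j_t\in[N]$ and a uniform sign $\tau_t$. Let $Y^t=\tau_tw^{j_t}$ and $U=\sum_tY^t$. Let $\mathcal U$ be the finite symmetric set of possible values of $U$, and let $\kappa=2\sqrt k$. Job $t$ has one option for each $u\in\mathcal U$, with
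\[
\text{load }\ Y^t+\frac un\in D\qquad\text{and cost }\ \frac1n\Big(\frac{Q(u/\kappa)^3}{M\gamma^2}-\ip{\bar y}u\Big).
\]

\paragraph{The offline optimum.}
Choosing $u=-U$ for every job makes the total load zero. Since $\E U=0$, we get $\E\,\OPT\le\E Q(U/\kappa)^3/(M\gamma^2)$.

Condition on the indices, and let $c_j$ be the number of jobs with index $j$. The function $Q^3$ is convex and even, and a standard Gaussian $g_t$ has $\E|g_t|\ge\frac12$. So by Jensen's inequality, $\E Q(U/\kappa)^3$ does not decrease when each $\tau_t$ is replaced by $2g_t$. After this replacement, $U/\kappa$ is distributed as
\[
G=\sum_{j\le N}\sqrt{c_j/k}\;g_jw^j .
\]
Apply Lemma~\ref{lem:weights} conditionally on the $|g_j|$, and use $\sum_jc_j/k\le N$. This gives $\E h(z+G)\le h(z)+4\gamma$, and therefore $\E Q(z+G)\le Q(z)+8\gamma$, for all $z$. Lemma~\ref{lem:tail}, applied to $Q(G)$ as a function of $g$, yields $\E Q(G)^3\le512\,C_0\gamma^3$. Thus $\E\,\OPT\le0.1\gamma$.

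\paragraph{The online algorithm.}
Call the last $5N\le n$ jobs \emph{late}. We couple the signs $\sigma$ with the instance as follows. If some late job has index $j$, then $\sigma_j$ is the sign of the first such job. Otherwise $\sigma_j$ is a fresh uniform sign. The vector $\sigma$ is uniform, and it is independent of the indices, of the jobs that are not late, and of the algorithm's randomness.

Let $u^t$ be the choice of the algorithm for job $t$. By \eqref{eq:tangent},
\begin{equation}\label{eq:online}
\algo\ge\ip yU-\beta+\frac1n\sum_t\Big(\ip{y-\bar y}{u^t}+\frac{Q(u^t/\kappa)^3}{M\gamma^2}\Big).
\end{equation}
Each index appears among the late jobs with the same probability $\rho\ge1-e^{-5}\ge0.99$. Given the indices, the signs not used to define $\sigma$ are independent of $y$. So $\E\ip yU=\rho\,\E\ip yS$, and
\[
\E[\ip yU-\beta]\ge\E h(S)-0.01\cdot10\gamma\ge0.8\gamma .
\]
If $t$ is not late, then $u^t$ is independent of $y$, so its term in \eqref{eq:online} has non-negative expectation. If $t$ is late, put $q=Q(u^t/\kappa)\ge0$. By \eqref{eq:repair} at $u^t/\kappa$, its term is at least
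\[
\frac{q^3}{M\gamma^2}-\kappa q-\kappa(\beta+\E\beta)\ge-\kappa^{3/2}\sqrt M\,\gamma-\kappa(\beta+\E\beta).
\]
The fraction of late jobs is at most $10/k$. So their total expected contribution to \eqref{eq:online} is at least $-\frac{10}k(\kappa^{3/2}\sqrt M+20\kappa)\gamma$. Since $\kappa=2\sqrt k$, we can fix $k$ so that this is at least $-0.1\gamma$. Then $\E\,\algo\ge0.7\gamma$, and the regret is at least $0.6\gamma$, as required.

\section{Proof of Theorem~\ref{thm:lower}(b)}\label{app:ro}

A sequence of jobs that is i.i.d.\ given a hidden parameter is a mixture of random-order instances. So part (a) already gives the lower bound $\Omega(J(n))$ in random order. We construct a second such sequence, on which every algorithm has regret at least
\begin{equation}\label{eq:goal}
\frac1{1800^2}\cdot\frac{J(N)^2}{J(n)}\ln\frac nN-4J(n).
\end{equation}
A convex combination of the two bounds then proves the theorem. We may assume $J(N)>0$.

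\paragraph{The instance.}
By \eqref{eq:scale}, and by Lemma~\ref{lem:weights} with all coefficients equal to $16$, we have $\frac nNJ(N)\le514\,\Gamma_N(\varphi_n,\frac n{16N}W)$. So there are $x^0$ and $w^1,\ldots,w^N\in W/4=D/2$ such that
\[
\E h\Big(\frac n{4N}\sum_j\sigma_jw^j\Big)\ge\frac{nJ(N)}{600N}.
\]
Draw hidden parameters $\theta_1,\ldots,\theta_N$ independently and uniformly from $[-1,1]$. Let $V=\frac n{2N}\sum_j\theta_jw^j$, and let $y$ be the subgradient of $h$ at $V$ of least Euclidean norm. Using $h(0)=0$, and then Jensen's inequality with $\E|\theta_j|=\frac12$, we get
\begin{equation}\label{eq:signal}
\E\ip yV\ge\E h(V)\ge\frac{nJ(N)}{600N}.
\end{equation}

Given $\theta$, the jobs are i.i.d. Job $t$ draws a uniform index $j_t\in[N]$ and a sign $\tau_t$ with mean $\theta_{j_t}$. Let $Y^t=\tau_tw^{j_t}$ and $U=\sum_tY^t$, so that $\E[U\mid\theta]=2V$. Let $\mathcal V$ be a fine finite net in the compact set of possible values of $V$. Job $t$ has one option for each $v\in\mathcal V$, with load $Y^t-v/n\in D$ and cost $h(v)/n$.

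\paragraph{The offline optimum.}
Choosing $v=V$ for every job would give the value $h(V+(U-2V))+h(V)$. By Lemma~\ref{lem:noise}, applied conditionally on $\theta$, its expectation is at most $2\E h(V)+J(n)$. By uniform continuity, we can take the net so fine that rounding $V$ to $\mathcal V$ adds at most $J(n)$. Thus
\begin{equation}\label{eq:optRO}
\E\,\OPT\le2\E h(V)+2J(n).
\end{equation}

\paragraph{The online algorithm.}
Let $v^t\in\mathcal V$ be the choice of the algorithm for job $t$, and let $\bar v=\frac1n\sum_tv^t$. We have $h(U-\bar v)\ge h(V)+\ip y{U-\bar v-V}$ and $\E\ip y{U-2V}=0$. Adding the costs gives
\begin{equation}\label{eq:algRO}
\E\,\algo\ge2\E h(V)+\frac1n\sum_t\E\Delta_t,\qquad\text{where }\Delta_t:=h(v^t)-h(V)-\ip y{v^t-V}\ge0 .
\end{equation}
For every vector $\eta$, the subgradient inequality at the point $v^t+\eta$ gives
\begin{equation}\label{eq:test}
\Delta_t\ge\ip y\eta-\big(h(v^t+\eta)-h(v^t)\big).
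\end{equation}
We take $\eta$ to be a multiple of the part of $V$ that is still unknown at time $t$.

Fix $t\ge N$. Let $\mathcal F_t$ consist of the indices and signs of the first $t$ jobs and the algorithm's randomness; it determines $v^t$. Let $c_j$ be the number of these jobs with index $j$, and let $s_j$ be the sum of their signs. Given $\mathcal F_t$, the $\theta_j$ are independent, and by Laplace's rule of succession they have means $s_j/(c_j+2)$. Define
\[
\eta_j=\theta_j-\frac{s_j}{c_j+2},\qquad \eta=\frac{\lambda n}{2N}\sum_j\eta_jw^j,\qquad \lambda=\frac{J(N)}{1800\,J(n)} .
\]
Then $\E[\eta_j\mid\theta]=\rho\,\theta_j$, where $\rho=\E\frac2{c_j+2}$. The count $c_j$ is binomial with parameters $t$ and $1/N$. So Jensen's inequality and the bound $\E\frac1{c_j+1}\le\frac Nt$ give
\[
\frac{2N}{3t}\le\rho\le\frac{2N}t .
\]
For the first term of \eqref{eq:test}, inequality \eqref{eq:signal} now yields
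\[
\E\ip y\eta=\lambda\rho\,\E\ip yV\ge\frac nt\cdot\frac{\lambda J(N)}{900}.
\]

For the second term, note that $\eta_j$ is orthogonal to every function of $\mathcal F_t$. Hence $\E\eta_j^2=\E\,\theta_j\eta_j=\rho/3$. Given $\mathcal F_t$, the $\eta_j$ are independent and centered. Symmetrize as in Lemma~\ref{lem:noise}, using conditionally independent copies $\tilde\eta_j$. Then apply Lemma~\ref{lem:weights} to $\varphi_n$ with $n$ coefficients, of which the non-zero ones are $a_j=\frac{\lambda n}{2N}(\eta_j-\tilde\eta_j)$ for $j\le N$. Since
\[
\E\|a\|_2^2=\frac{\lambda^2n^2}{4N^2}\cdot\frac{2N\rho}3\le\frac{\lambda^2n^2}{3t},
\]
we obtain $\E[h(v^t+\eta)-h(v^t)]\le(2+\lambda^2n/t)\,J(n)$.

Substituting both estimates into \eqref{eq:test} gives
\[
\E\Delta_t\ge\frac nt\Big(\frac{\lambda J(N)}{900}-\lambda^2J(n)\Big)-2J(n)=\frac nt\cdot\frac{J(N)^2}{1800^2\,J(n)}-2J(n).
\]
Use this in \eqref{eq:algRO} for $t=N,\ldots,n$, use $\Delta_t\ge0$ for the other times, and subtract \eqref{eq:optRO}. This proves \eqref{eq:goal} and completes the proof of Theorem~\ref{thm:lower}.

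\end{document}
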